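\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\pr}{{\rm pr}}
\newcommand{\var}{{\rm var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cv}{\tilde{\rm cv}_\alpha}
\newcommand{\dto}{\stackrel{\rm d}{\to}}

\title{A Short Unified Proof for the Adaptive $L_2$-type Test for High-dimensional White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, He, Li and Lin showed that their $L_2$-type white noise statistic has different null limits for fixed and for diverging dimension, and that a sign-flip bootstrap calibrates it in both cases. They treat the two cases, and the statistic and its bootstrap version, by separate arguments. We obtain all these conclusions from one Lindeberg replacement, applied simultaneously to the statistic and its bootstrap copies. The dimension plays no role in the argument. The only moment condition is a bounded kurtosis for the inner product of two observations, and no restriction on the eigenvalues of the covariance matrix is needed for size control. We also give a short proof of their power theorem.
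\end{abstract}

\section{Introduction}

Portmanteau tests decide whether a time series is white noise by aggregating its first few sample autocovariances. Their classical chi-square calibration \citep{BP70,Hosking80} requires the dimension $p$ to be small relative to the sample size $n$. For large $p$, \cite{CYZ17} use the largest sample correlation, while \cite{LLYY19} use the sum of squared sample autocovariances and assume that $p$ and $n$ are comparable. Normal limits for sums of this kind with the diagonal terms removed are obtained by \cite{PV16} for spatial signs and by \cite{FLM22} for the observations themselves.

\cite{CHLL26} study such an off-diagonal statistic with no restriction on the relative size of $p$ and $n$. Their Theorem 1 identifies a phase transition: the null limit is a weighted sum of centered chi-square variables for fixed $p$, and is normal for $p\to\infty$. Their Theorem 2 shows that flipping the signs of the observations at random gives a test of asymptotically correct size in both phases. Their Theorem 3 gives consistency under linear alternatives. The proofs, which are the only ones we know, go case by case. The null limit is derived from a martingale central limit theorem in one phase and from the theory of sample autocovariance matrices in the other. The bootstrap is handled by two further arguments, one for each phase, based on conditional martingale Berry--Esseen bounds. The power analysis enumerates the coincidences among eight time indices.

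In this paper we prove the three theorems under weaker assumptions and by a much shorter route. We stack the products $X_{t-\tau}\otimes X_t$, over all lags and all bootstrap copies, into one vector $\xi_t$. Under the null hypothesis these vectors are finitely dependent martingale differences with a block-diagonal covariance matrix, and every statistic of interest is a quadratic form in them. Replacing them one at a time by Gaussian vectors shows that the statistic and its bootstrap copies are asymptotically independent and identically distributed (i.i.d.); see Proposition \ref{prop} in Section \ref{sec:pre}. The phase transition is then a property of one explicit distribution. The size follows by reading off the moments of the bootstrap p-value. No limit theorem conditional on the data is needed, and no conditional variance has to be shown to concentrate. For the power, a Hoeffding decomposition takes the place of the enumeration. Apart from elementary probability, we use only Burkholder's inequality.

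The tools are not new. The replacement method is due to \cite{Lindeberg22}; see \cite{Bolthausen82} for its use with martingales and \cite{Chatterjee06} for nonlinear functions. For independent high-dimensional observations, invariance principles for quadratic statistics are given by \cite{XZW14}, \cite{WX22} and \cite{CH26}. The closest to our work is \cite{WX22}, who use Lindeberg's method to justify a randomization test for two means under arbitrary covariances. The Gaussian identity in our Step 3 is also used by \cite{CH26}. These results do not apply directly here, since neighboring $\xi_t$ are dependent. Validating a resampling scheme through the joint unconditional limit of several copies is an idea of \cite{Hoeffding52}, developed in general form by \cite{BK19}. Our contribution is to combine these ideas for the present statistic.

{\it Notation.} Let $[m]=\{1,\ldots,m\}$ and $\iota=\sqrt{-1}$. We write $|a|_2$ for the Euclidean norm of a vector, $\|A\|$ for the spectral norm of a matrix, $\otimes$ for the Kronecker product, and $\|\xi\|_r=\{E(|\xi|^r)\}^{1/r}$ for a random variable $\xi$. Limits are taken as $n\to\infty$. The dimension and the law of the data may depend on $n$.

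\section{Preliminary}\label{sec:pre}

We observe $X_1,\ldots,X_n$ from the $p$-dimensional linear process
\[
X_t=\sum_{j=0}^\infty A_jZ_{t-j}\,,\qquad A_0=I_p\,,
\]
where the innovations $Z_t$ have mean zero and covariance matrix $\Sigma\neq0$ with eigenvalues $\lambda_1\ge\cdots\ge\lambda_p$. The null hypothesis is $H_0:X_t=Z_t$. Fix an integer $q\ge1$ and assume $n>4q$. With the time indices of the observations read modulo $n$, put
\[
G_{n,\tau}=\frac1{np}\sum_{t\neq s}X_t^\top X_s\,X_{t+\tau}^\top X_{s+\tau}\,,\qquad
\hat\sigma_n=\frac{\sqrt2}{pn(n-1)}\sum_{t\neq s}(X_t^\top X_s)^2\,.
\]
These are $G_{n,\tau,1}$ and $\hat\sigma_{n1}$ in \cite{CHLL26}, whose test statistic is
\[
T_n=\sum_{\tau=1}^qH_{n,\tau}\quad\text{with}\quad H_{n,\tau}=G_{n,\tau}/\hat\sigma_n\,.
\]
If $\hat\sigma_n=0$, then every $G_{n,\tau}$ vanishes, and we set $H_{n,\tau}=0$.

Let $e_t^{(b)}$, for $t\in[n]$ and $b\ge1$, be i.i.d.\ Rademacher variables independent of the data, and let $e_t^{(0)}=1$. A superscript $(b)$ on a statistic means that it is computed from $Y_t^{(b)}=e_t^{(b)}X_t$. Thus $b=0$ gives the original statistic and $b\ge1$ gives its bootstrap copies. Sign changes do not affect $\hat\sigma_n$.

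\begin{assumption}\label{as:1}
The $Z_t$ are i.i.d., and $\kappa=E\{(Z_1^\top Z_2)^4\}/\tr^2(\Sigma^2)$ is bounded in $n$.
\end{assumption}

\begin{remark}\label{rk:1}
Assumptions 1 and 2 of \cite{CHLL26} require, among other things, that the $Z_t$ be i.i.d.\ with $E\{(Z_1^\top Z_2)^4\}=O(p^2)$ and $\lambda_1=O(1)$. They also require that either $p$ and $\Sigma\ne0$ be fixed, or $p\to\infty$ and $p^{-1}\tr(\Sigma^2)$ have a positive limit. Assumption \ref{as:1} holds in both cases. In the second case we also have $\lambda_1^2/\tr(\Sigma^2)=O(p^{-1})$.
\end{remark}

Write $\sigma_n=\sqrt2\,p^{-1}\tr(\Sigma^2)$. With i.i.d.\ standard Gaussian variables $\varepsilon_{i,j}$, define
\[
H_\Sigma=\frac{\sum_{i,j=1}^p\lambda_i\lambda_j(\varepsilon_{i,j}^2-1)}{\sqrt2\,\tr(\Sigma^2)}\,,\qquad
\phi_\Sigma(c)=E(e^{\iota cH_\Sigma})\,.
\]
All our results under the null hypothesis come from the following bound.

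\begin{proposition}\label{prop}
Let Assumption \ref{as:1} and $H_0$ hold. For any integer $B\ge0$ and any real numbers $c_{b,\tau}$, put $M=\kappa^{1/2}\sum_{b=0}^B\sum_{\tau=1}^q|c_{b,\tau}|$. Then
\[
\bigg|E\bigg\{\exp\bigg(\iota\sum_{b=0}^B\sum_{\tau=1}^qc_{b,\tau}\frac{G_{n,\tau}^{(b)}}{\sigma_n}\bigg)\bigg\}-\prod_{b=0}^B\prod_{\tau=1}^q\phi_\Sigma(c_{b,\tau})\bigg|\le\frac{K(M+M^3)}{\sqrt n}\,,
\]
where $K$ depends only on $q$.
\end{proposition}

\section{A unified analysis of the adaptive test}\label{sec:main}

Theorem \ref{th:1} gives the joint null limit of the statistics and their bootstrap copies.

\begin{theorem}\label{th:1}
Let Assumption \ref{as:1} and $H_0$ hold, and suppose that $H_\Sigma\dto H$. For every fixed $B\ge0$, the variables $H_{n,\tau}^{(b)}$, $0\le b\le B$, $\tau\in[q]$, converge jointly in distribution to independent copies of $H$. In particular, this holds (i) with $H=H_\Sigma$ if $p$ and $\Sigma$ are fixed, and (ii) with $H\sim\mathcal N(0,1)$ if $\lambda_1^2/\tr(\Sigma^2)\to0$.
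\end{theorem}

Write $\mathcal X_n=\{X_1,\ldots,X_n\}$ and fix $\alpha\in(0,1)$. The adaptive test rejects $H_0$ when $T_n$ exceeds
\[
\cv=\inf\big\{x\in\mathbb R:\pr(T_n^{(1)}\le x\,|\,\mathcal X_n)\ge1-\alpha\big\}\,.
\]
Since the conditional law of $T_n^{(1)}$ has finite support, $T_n>\cv$ holds if and only if $\pr(T_n^{(1)}<T_n\,|\,\mathcal X_n)\ge1-\alpha$. In terms of the bootstrap p-value $\pi_n$, this reads
\begin{equation}\label{eq:pvalue}
\{T_n>\cv\}=\{\pi_n\le\alpha\}\quad\text{with}\quad\pi_n=\pr(T_n^{(1)}\ge T_n\,|\,\mathcal X_n)\,.
\end{equation}
Theorem \ref{th:2} gives the size. It does not assume that $H_\Sigma$ converges.

\begin{theorem}\label{th:2}
Let Assumption \ref{as:1} and $H_0$ hold. Then $\pr(T_n>\cv)\to\alpha$.
\end{theorem}

For the power we need more structure on the process.

\begin{assumption}\label{as:2}
$Z_t=\Sigma^{1/2}W_t$, where the $W_t$ are i.i.d.\ and have independent entries with mean zero, variance one and eighth moments at most $\nu$. The quantities $\nu$, $\|\Sigma\|$ and $\sum_{j\ge0}\|A_j\|$ are bounded in $n$.
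\end{assumption}

Let $\mu_n=\sum_{\tau=1}^qE(G_{n,\tau})$ and $r_n=\max\{p/\sqrt n,\sqrt{n/p}\}$.

\begin{theorem}\label{th:3}
Let Assumption \ref{as:2} hold. If $\mu_n/r_n\to\infty$, then $\pr(T_n>\cv)\to1$.
\end{theorem}

\begin{remark}
By Remark \ref{rk:1}, Theorem \ref{th:1} with $B=0$ and Theorem \ref{th:2} contain Theorems 1 and 2 of \cite{CHLL26}. Theorem \ref{th:3} contains their Theorem 3, which assumes the stronger condition that $\sum_jj\|A_j\|$ is bounded. Their Proposition 1 also describes the diagonal terms that the test discards. It serves to motivate the statistic, and we do not revisit it.
\end{remark}

\clearpage
\begin{center}
{\bf\Large Supplementary material}
\end{center}
\appendix
\numberwithin{equation}{section}

Below, $K$ is a positive constant whose value may change from line to line. In Section \ref{sec:prop} it depends only on $q$. In Lemma \ref{lem:mom} and Section \ref{sec:power} it may also depend on the bounds in Assumption \ref{as:2}.

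\section{Auxiliary lemmas}

Lemma \ref{lem:burk} is Burkholder's inequality \citep[Theorem 2.10]{HH80} followed by Minkowski's inequality.

\begin{lemma}\label{lem:burk}
Real martingale differences $d_1,\ldots,d_m$ satisfy $\|\sum_jd_j\|_3\le C(\sum_j\|d_j\|_3^2)^{1/2}$ for a universal constant $C$.
\end{lemma}

\begin{lemma}\label{lem:orth}
Let $n>4\tau$, and let $Y_1,\ldots,Y_n$ be independent mean-zero random vectors, indexed modulo $n$. If the products $Y_s^\top Y_t\,Y_{s+\tau}^\top Y_{t+\tau}$, indexed by the two-element subsets $\{s,t\}$ of $[n]$, are square integrable, then they are orthogonal.
\end{lemma}

\begin{proof}
The edges $\{j,j+\tau\}$, $j\in[n]$, form disjoint cycles of length $n/\gcd(n,\tau)>4$. Given $\{s,t\}\ne\{s',t'\}$, list the edges with $j=s,t,s',t'$. At most one edge is listed twice, and the three or four distinct edges form disjoint paths. At least two of these edges contain an end point of a path, and one of the two is listed only once. If $i$ is its end point, then $Y_i$ occurs exactly once in the product of the terms indexed by $\{s,t\}$ and $\{s',t'\}$. That product is linear in $Y_i$, so it has mean zero.
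\end{proof}

The last lemma is needed only for Theorem \ref{th:3}.

\begin{lemma}\label{lem:mom}
Let Assumption \ref{as:2} hold and $\|\Theta\|\le1$. Then (i) $E(|W_1|_2^8)\le Kp^4$, (ii) $E\{(W_1^\top\Theta W_2)^4\}\le Kp^2$, and (iii) $\var(W_k^\top\Theta W_\ell)\le Kp$ for all $k$ and $\ell$.
\end{lemma}

\begin{proof}
Part (i) is Jensen's inequality. Expanding the fourth power gives $E\{(a^\top W_1)^4\}\le K|a|_2^4$ for fixed $a$. Conditioning on $W_2$ and using (i) then gives (ii), and hence (iii) for $k\ne\ell$. If $W_k=(w_1,\ldots,w_p)^\top$ and $\Theta=(\theta_{i,j})$, then
\[
\var(W_k^\top\Theta W_k)=\sum_i\theta_{i,i}^2\var(w_i^2)+\sum_{i<j}(\theta_{i,j}+\theta_{j,i})^2\le K\tr(\Theta\Theta^\top)\le Kp\,.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

Rescaling the data changes none of $G^{(b)}_{n,\tau}/\sigma_n$, $\kappa$ and $H_\Sigma$, so we assume $\tr(\Sigma^2)=1$. Let $\xi_t$ be the vector with blocks $Y_{t-\tau}^{(b)}\otimes Y_t^{(b)}$, for $0\le b\le B$ and $\tau\in[q]$. For vectors $x,y$ with the same block structure, define the symmetric bilinear form
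\[
h(x,y)=x^\top Dy=\frac1{\sqrt2}\sum_{b,\tau}c_{b,\tau}\,x_{b,\tau}^\top y_{b,\tau}\,.
\]
After a cyclic shift of the summation indices, the statistic in the proposition is
\[
U=\sum_{b,\tau}c_{b,\tau}\frac{G_{n,\tau}^{(b)}}{\sigma_n}=\frac2n\sum_{s<t}h(\xi_s,\xi_t)\,.
\]

Let $\zeta_t=(Z_t,e_t^{(1)},\ldots,e_t^{(B)})$ and $\mathcal F_t=\sigma(\zeta_1,\ldots,\zeta_t)$. For $q<t\le n$, the vectors $\xi_t$ have the following properties.
\begin{itemize}
\item[(a)] Each $\xi_t$ is the same function of $\zeta_{t-q},\ldots,\zeta_t$. Hence they are identically distributed, and $\xi_t$ is independent of $\mathcal F_{t-q-1}$. Also $E(\xi_t\,|\,\mathcal F_{t-1})=0$.
\item[(b)] The covariance matrix of $\xi_t$ is $\Gamma=I_{(B+1)q}\otimes\Sigma\otimes\Sigma$. Indeed, its block in position $(b,\tau),(b',\tau')$ is $E(Y_{t-\tau}^{(b)}Y_{t-\tau'}^{(b')\top})\otimes E(Y_t^{(b)}Y_t^{(b')\top})$. The first factor vanishes if $\tau\ne\tau'$, and the second vanishes if $b\ne b'$.
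\item[(c)] Independent copies $\xi,\xi'$ of $\xi_t$ satisfy $\|h(\xi,\xi')\|_4\le M$. Indeed, up to sign, $\xi_{b,\tau}^\top\xi'_{b,\tau}$ is a product of two independent copies of $Z_1^\top Z_2$, so $\|\xi_{b,\tau}^\top\xi'_{b,\tau}\|_4=\kappa^{1/2}$.
\end{itemize}
Let $\gamma_1,\ldots,\gamma_n$ be i.i.d.\ $\mathcal N(0,\Gamma)$ vectors, independent of everything else. For fixed $x$, we have $E\{h(x,\gamma_1)^4\}=3[E\{h(x,\xi)^2\}]^2\le3E\{h(x,\xi)^4\}$. Applying this in one or both arguments of $h$ extends (c) to
\begin{equation}\label{eq:h4}
\|h(x,y)\|_4\le\sqrt3M
\end{equation}
whenever $x$ and $y$ are independent and each is distributed as $\xi$ or as $\gamma_1$.

For a sequence $x=(x_{q+1},\ldots,x_n)$, put
\[
Q(x)=\frac2n\sum_{(s,t)\in\mathcal P}h(x_s,x_t)\,,\qquad\mathcal P=\{(s,t):q<s<t-q,\ t\le n\}\,.
\]
At most $2qn$ pairs $s<t$ lie outside $\mathcal P$. We pass from $U$ to $Q(\xi)$, then to $Q(\gamma)$, and then to the target law.

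\medskip
{\bf Step 1: Removing the pairs outside $\mathcal P$.} For fixed $(b,\tau)$, the products $Y_{s-\tau}^{(b)\top}Y_{t-\tau}^{(b)}\,Y_s^{(b)\top}Y_t^{(b)}$, $s<t$, have second moments at most $\kappa$ by the Cauchy--Schwarz inequality. They are orthogonal by Lemma \ref{lem:orth}. Therefore
\begin{equation}\label{eq:step1}
\|U-Q(\xi)\|_2\le KMn^{-1/2}\,.
\end{equation}

{\bf Step 2: Gaussian replacement.} Fix $t$ with $q<t\le n$. Let $x_s=\xi_s$ for $s<t$, let $x_s=\gamma_s$ for $s>t$, and let $x_t$ be either $\xi_t$ or $\gamma_t$. We compare $E\{e^{\iota Q(x)}\}$ for the two choices of $x_t$.

For $t-q\le r\le t$, the terms of $Q(x)$ that involve the index $r$ add up to
\[
\Delta_r=\frac2n\sum_{q<s\le n,\ |s-r|>q}h(x_r,x_s)\,,
\]
with $\Delta_r=0$ if $r\le q$. Each $x_s$ in this sum is either $\xi_s$ with $s<r-q$ or $\gamma_s$ with $s>t$. By (a), these vectors are martingale differences and are jointly independent of $x_r$. The summands are thus martingale differences once $x_r$ is included in the filtration. Lemma \ref{lem:burk} and \eqref{eq:h4} give
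\begin{equation}\label{eq:row}
\|\Delta_r\|_3\le KMn^{-1/2}\,.
\end{equation}

No pair in $\mathcal P$ has both indices in $\{t-q,\ldots,t\}$. Hence
\[
Q(x)=V+R+\Delta_t\,,\qquad R=\sum_{r=t-q}^{t-1}\Delta_r\,,\qquad\Delta_t=x_t^\top S\,,
\]
where $V$ and the vector $S$ depend only on the $x_s$ with $s<t-q$ or $s>t$, and $R$ does not involve $x_t$. Taylor's formula and $|e^{\iota R}-1|\le|R|$ give
\begin{equation}\label{eq:taylor}
\Big|e^{\iota Q(x)}-e^{\iota(V+R)}(1+\iota\Delta_t)+\tfrac12e^{\iota V}\Delta_t^2\Big|\le\tfrac16|\Delta_t|^3+\tfrac12|R|\Delta_t^2\,.
\end{equation}
By \eqref{eq:row} and H\"older's inequality, the right-hand side has mean at most $KM^3n^{-3/2}$. For either choice, $x_t$ has mean zero given $\mathcal F_{t-1}$ and $\gamma_{t+1},\ldots,\gamma_n$. It is also independent of $(V,S)$ and has covariance matrix $\Gamma$. Thus
\[
E\{e^{\iota(V+R)}(1+\iota\Delta_t)\}=E\{e^{\iota(V+R)}\}\,,\qquad E(e^{\iota V}\Delta_t^2)=E(e^{\iota V}S^\top\Gamma S)\,,
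\]
and neither value depends on the choice of $x_t$. By \eqref{eq:taylor}, changing $x_t$ from $\xi_t$ to $\gamma_t$ changes $E\{e^{\iota Q(x)}\}$ by at most $KM^3n^{-3/2}$. Summing over $t$ yields
\begin{equation}\label{eq:step2}
\big|E\{e^{\iota Q(\xi)}\}-E\{e^{\iota Q(\gamma)}\}\big|\le KM^3n^{-1/2}\,.
\end{equation}

{\bf Step 3: The Gaussian form.} Put $g=n^{-1/2}\sum_{t=1}^n\gamma_t\sim\mathcal N(0,\Gamma)$ and $L=h(g,g)-\tr(D\Gamma)$. Expanding $h(g,g)$ gives
\[
L-Q(\gamma)=\frac1n\sum_{t=1}^n\{h(\gamma_t,\gamma_t)-\tr(D\Gamma)\}+\frac2n\sum_{s<t,\ (s,t)\notin\mathcal P}h(\gamma_s,\gamma_t)\,.
\]
The two sums contain at most $(2q+1)n$ terms, which are centered and orthogonal. Moreover,
\[
\tfrac12\var\{h(\gamma_1,\gamma_1)\}=E\{h(\gamma_1,\gamma_2)^2\}=\tr\{(D\Gamma)^2\}=E\{h(\xi,\xi')^2\}\le M^2\,.
\]
It follows that
\begin{equation}\label{eq:step3}
\|L-Q(\gamma)\|_2\le KMn^{-1/2}\,.
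\end{equation}
By (b), the blocks $g_{b,\tau}$ are independent $\mathcal N(0,\Sigma\otimes\Sigma)$ vectors. Since $\Sigma\otimes\Sigma$ has eigenvalues $\lambda_i\lambda_j$, the variables $\{|g_{b,\tau}|_2^2-\tr^2(\Sigma)\}/\sqrt2$ are independent copies of $H_\Sigma$. Now $L$ is their linear combination with coefficients $c_{b,\tau}$, so $E(e^{\iota L})=\prod_{b,\tau}\phi_\Sigma(c_{b,\tau})$. The proposition follows from \eqref{eq:step1}, \eqref{eq:step2}, \eqref{eq:step3} and $|e^{\iota u}-e^{\iota v}|\le|u-v|$. \hfill$\Box$

\section{Proof of Theorem \ref{th:1}}

The ratio $\hat\sigma_n/\sigma_n$ is the average over pairs $s<t$ of $(Z_s^\top Z_t)^2/\tr(\Sigma^2)$. These terms have mean $1$ and second moment $\kappa$, and terms with disjoint indices are independent. Hence $\var(\hat\sigma_n/\sigma_n)\le4\kappa/n$, and $\hat\sigma_n/\sigma_n\to1$ in probability. The joint convergence now follows from Proposition \ref{prop}, L\'evy's continuity theorem and Slutsky's lemma.

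Case (i) is immediate. For (ii), the weights $\lambda_i\lambda_j/\tr(\Sigma^2)$ in $H_\Sigma$ have sum of squares $1$ and maximum $\rho=\lambda_1^2/\tr(\Sigma^2)$. Their fourth powers sum to at most $\rho^2\to0$, so Lyapunov's theorem gives $H_\Sigma\dto\mathcal N(0,1)$. \hfill$\Box$

\section{Proof of Theorem \ref{th:2}}

Suppose first that $H_\Sigma\dto H$, where $H$ has no atoms. This covers both phases considered by \cite{CHLL26}. By Theorem \ref{th:1}, for every $B\ge1$, the variables $T_n^{(0)},\ldots,T_n^{(B)}$ converge jointly to i.i.d.\ variables without atoms. The limits have no ties, and each is equally likely to be the smallest. Since the bootstrap copies are i.i.d.\ given $\mathcal X_n$,
\[
E(\pi_n^B)=\pr\big(T_n^{(b)}\ge T_n^{(0)}\text{ for all }b\in[B]\big)\to\frac1{B+1}\,.
\]
These are the moments of the uniform law on $[0,1]$, and $0\le\pi_n\le1$. Hence $\pi_n$ converges in distribution to that law, and \eqref{eq:pvalue} gives $\pr(T_n>\cv)\to\alpha$.

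In general, $H_\Sigma$ has mean $0$ and variance $1$. Every subsequence therefore has a further subsequence along which $H_\Sigma\dto H$ and $\rho=\lambda_1^2/\tr(\Sigma^2)\to\rho_0$. It suffices to check that such an $H$ has no atoms. If $\rho_0=0$, then $H$ is normal. If $\rho_0>0$, conditioning on all $\varepsilon_{i,j}$ other than $\varepsilon_{1,1}$ gives, for all $x\in\mathbb R$ and $\delta>0$,
\[
\pr(|H_\Sigma-x|<\delta)\le\sup_{y\in\mathbb R}\pr\big(|\varepsilon_{1,1}^2-y|<\sqrt2\,\delta/\rho\big)\le K(\delta/\rho)^{1/2}\,.
\]
By the portmanteau theorem, $\pr(H=x)\le K(\delta/\rho_0)^{1/2}$ for every $\delta>0$, so $\pr(H=x)=0$. \hfill$\Box$

\section{Proof of Theorem \ref{th:3}}\label{sec:power}

As in \cite{CHLL26}, we use Chebyshev's inequality and expand in the innovations. We show below that, for every $\tau\in[q]$,
\begin{equation}\label{eq:var}
\var(G_{n,\tau})+E\{(G_{n,\tau}^{(1)})^2\}\le K\Big(\frac{p^2}n+1+\frac np\Big)\,.
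\end{equation}
Since $r_n^4\ge(p^2/n)(n/p)\ge1$, the right-hand side is at most $Kr_n^2$. Let $G_n=\sum_\tau G_{n,\tau}$. The events $\{T_n^{(1)}\ge T_n\}$ and $\{G_n^{(1)}\ge G_n\}$ coincide, so
\[
E(\pi_n)\le\pr(G_n^{(1)}\ge\mu_n/2)+\pr(G_n\le\mu_n/2)\le Kr_n^2/\mu_n^2\to0\,.
\]
By \eqref{eq:pvalue} and Markov's inequality, $\pr(T_n\le\cv)\le E(\pi_n)/\alpha\to0$. \hfill$\Box$

\subsection{Proof of \eqref{eq:var}}

Let $t^+\in[n]$ be the residue of $t+\tau$ modulo $n$. Write $X_t=\sum_j\Psi_jW_{t-j}$, where $\Psi_j=A_j\Sigma^{1/2}$ satisfies $\sum_j\|\Psi_j\|\le K$. The series converges absolutely in $L_8$. Substituting it for each of the four factors expresses $npG_{n,\tau}$ as a sum over $j_1,\ldots,j_4\ge0$ of $\prod_{i=1}^4\|\Psi_{j_i}\|$ times $\sum_{t\ne s}u_{t,s}$, where
\[
u_{t,s}=W_{t-j_1}^\top\Theta_1W_{s-j_2}\cdot W_{t^+-j_3}^\top\Theta_2W_{s^+-j_4}
\]
for some matrices with $\|\Theta_1\|,\|\Theta_2\|\le1$. For $G_{n,\tau}^{(1)}$, each $u_{t,s}$ is multiplied by $e_t^{(1)}e_s^{(1)}e_{t^+}^{(1)}e_{s^+}^{(1)}$. These signs are orthonormal over unordered pairs by Lemma \ref{lem:orth}, so the signed sum has second moment at most $2\sum_{t\ne s}E(u_{t,s}^2)$. By Minkowski's inequality over $j_1,\ldots,j_4$, it suffices to prove that
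\begin{equation}\label{eq:u}
\var\bigg(\sum_{t\ne s}u_{t,s}\bigg)+\sum_{t\ne s}E(u_{t,s}^2)\le K(np^4+n^2p^2+n^3p)\,,
\end{equation}
with $K$ independent of $j_1,\ldots,j_4$.

Put $I_t=\{t-j_1,t^+-j_3\}$ and $J_s=\{s-j_2,s^+-j_4\}$. Any integer belongs to at most two of the sets $I_t$ and at most two of the sets $J_s$. Call a pair $(t,s)$ with $t\ne s$ {\it near} if $I_t\cap J_s\ne\emptyset$, and {\it far} otherwise. It is enough to prove \eqref{eq:u} for each class separately. We repeatedly use the following fact: a sum of $N$ variables, each with variance at most $v$ and correlated with at most $d$ of the $N$, has variance at most $Ndv$.

\medskip
\underline{\it Case 1: Near pairs.} Each $t$ is near at most four $s$, and each $s$ is near at most four $t$. So there are at most $4n$ near pairs, and each shares an innovation with at most $64$ near pairs. H\"older's inequality and Lemma \ref{lem:mom}(i) give $E(u_{t,s}^2)\le Kp^4$. The near pairs therefore contribute at most $Knp^4$ to both terms of \eqref{eq:u}.

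\medskip
\underline{\it Case 2: Far pairs.} The Cauchy--Schwarz inequality and Lemma \ref{lem:mom}(ii) give $E(u_{t,s}^2)\le Kp^2$, which settles the second term of \eqref{eq:u}. For the first term, write $u_{t,s}=\eta_t^\top\omega_s$ with the independent vectors
\[
\eta_t=W_{t-j_1}\otimes W_{t^+-j_3}\,,\qquad\omega_s=(\Theta_1W_{s-j_2})\otimes(\Theta_2W_{s^+-j_4})\,.
\]
With $\bar\eta_t=\eta_t-E(\eta_t)$ and $\bar\omega_s=\omega_s-E(\omega_s)$, we have the orthogonal decomposition of \cite{Hoeffding48},
\[
u_{t,s}-E(u_{t,s})=\bar\eta_t^\top E(\omega_s)+E(\eta_t)^\top\bar\omega_s+\bar\eta_t^\top\bar\omega_s\,.
\]

The variable $\eta_t^\top E(\omega_s)$ equals either $0$ or $W_{t-j_1}^\top\Theta_1\Theta_2^\top W_{t^+-j_3}$, so its variance is at most $Kp$ by Lemma \ref{lem:mom}(iii). It depends only on the innovations indexed by $I_t$, and is thus correlated with at most $4n$ terms of the same kind. The sum of the first components has variance at most $Kn^3p$. The same bound holds for the second components, since $E(\eta_t)^\top\omega_s$ equals either $0$ or $W_{s-j_2}^\top\Theta_1^\top\Theta_2W_{s^+-j_4}$.

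The third component has variance at most $E(u_{t,s}^2)\le Kp^2$. Let $(t',s')$ also be far. If $I_{t'}$ misses $I_t\cup J_s$, then $\bar\eta_{t'}$ is independent of $(\bar\eta_t,\bar\omega_s,\bar\omega_{s'})$, and so $E(\bar\eta_t^\top\bar\omega_s\,\bar\eta_{t'}^\top\bar\omega_{s'})=0$. The same is true if $J_{s'}$ misses $I_t\cup J_s$. This leaves at most eight values of $t'$ and eight values of $s'$. The sum of the third components therefore has variance at most $Kn^2p^2$. This proves \eqref{eq:u}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Bolthausen(1982)]{Bolthausen82}
Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. {\it Ann. Probab.}, 10, 672--688.

\bibitem[Box and Pierce(1970)]{BP70}
Box, G. E. P. and Pierce, D. A. (1970). Distribution of residual autocorrelations in autoregressive-integrated moving average time series models. {\it J. Amer. Statist. Assoc.}, 65, 1509--1526.

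\bibitem[B\"ucher and Kojadinovic(2019)]{BK19}
B\"ucher, A. and Kojadinovic, I. (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. {\it J. Theoret. Probab.}, 32, 1145--1165.

\bibitem[Cai and Hu(2026)]{CH26}
Cai, L. and Hu, Q. (2026). Approximation theorems for high-dimensional canonical $U$-statistics: Gaussian chaos and phase transition. arXiv:2609.20529.

\bibitem[Chang et~al.(2026)]{CHLL26}
Chang, J., He, J., Li, W. and Lin, C. (2026). An adaptive $L_2$-type test for high-dimensional white noise. arXiv:2609.33418.

\bibitem[Chang et~al.(2017)]{CYZ17}
Chang, J., Yao, Q. and Zhou, W. (2017). Testing for high-dimensional white noise using maximum cross-correlations. {\it Biometrika}, 104, 111--127.

\bibitem[Chatterjee(2006)]{Chatterjee06}
Chatterjee, S. (2006). A generalization of the Lindeberg principle. {\it Ann. Probab.}, 34, 2061--2076.

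\bibitem[Feng et~al.(2022)]{FLM22}
Feng, L., Liu, B. and Ma, Y. (2022). Testing for high-dimensional white noise. arXiv:2211.02964.

\bibitem[Hall and Heyde(1980)]{HH80}
Hall, P. and Heyde, C. C. (1980). {\it Martingale Limit Theory and Its Application}. Academic Press, New York.

\bibitem[Hoeffding(1948)]{Hoeffding48}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. {\it Ann. Math. Statist.}, 19, 293--325.

\bibitem[Hoeffding(1952)]{Hoeffding52}
Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. {\it Ann. Math. Statist.}, 23, 169--192.

\bibitem[Hosking(1980)]{Hosking80}
Hosking, J. R. M. (1980). The multivariate portmanteau statistic. {\it J. Amer. Statist. Assoc.}, 75, 602--608.

\bibitem[Li et~al.(2019)]{LLYY19}
Li, Z., Lam, C., Yao, J. and Yao, Q. (2019). On testing for high-dimensional white noise. {\it Ann. Statist.}, 47, 3382--3412.

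\bibitem[Lindeberg(1922)]{Lindeberg22}
Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. {\it Math. Z.}, 15, 211--225.

\bibitem[Paindaveine and Verdebout(2016)]{PV16}
Paindaveine, D. and Verdebout, T. (2016). On high-dimensional sign tests. {\it Bernoulli}, 22, 1745--1769.

\bibitem[Wang and Xu(2022)]{WX22}
Wang, R. and Xu, W. (2022). An approximate randomization test for the high-dimensional two-sample Behrens--Fisher problem under arbitrary covariances. {\it Biometrika}, 109, 1117--1132.

\bibitem[Xu et~al.(2014)]{XZW14}
Xu, M., Zhang, D. and Wu, W. B. (2014). $L^2$ asymptotics for high-dimensional data. arXiv:1405.7244.

\end{thebibliography}

\end{document}
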